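\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\NN}{\ensuremath{\mathbb{N}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\QQ}{\ensuremath{\mathbb{Q}}}
\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\ZZ}{\ensuremath{\mathbb{Z}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\ensuremath{\varepsilon}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Undecidability of stochastic stability]
{Stability and recurrence of polynomial stochastic differential equations are undecidable in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stochastic differential equations, stability in probability, recurrence, type problem, undecidability}


\begin{document}

\begin{abstract}
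We prove that no algorithm decides whether the trivial solution of an It\^o equation in $\RR^3$ with polynomial coefficients over $\QQ$ is stable in probability. This holds for a fixed degree and for noise that is non--degenerate away from the equilibrium. We obtain the same conclusion for recurrence and explosion of elliptic polynomial diffusions on $\RR^3$, and for the type problem for complete Riemannian metrics on $\RR^3$ whose entries are rational functions. The scalar equation, for which stability is decidable, serves as a guide to the construction.
\end{abstract}

\maketitle

\section{Introduction}

We ask whether the long time behavior of an It\^o equation
\begin{equation}\label{sde}
du(t)=F(u(t))\,dt+G(u(t))\,dW(t),\qquad u(0)=u_0\in\RR^n,
\end{equation}
can be read off from its coefficients by a finite procedure. Here $W$ is a standard Brownian motion in $\RR^m$, and the entries of $F$ and $G$ are polynomials with rational coefficients. If $F(0)=0$ and $G(0)=0$, the trivial solution is called \emph{stable in probability} when
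\[
\lim_{u_0\to0}\PP\Big(\sup_{t\ge0}|u(t)|>\eps\Big)=0\qquad\text{for every }\eps>0.
\]
It is \emph{globally asymptotically stable} if, in addition, $u(t)\to0$ almost surely for every $u_0$. The corresponding question at infinity is whether a solution is recurrent or transient.

In dimension one, Feller's theory \cite{Fel52} answers both questions by an integral test. In higher dimensions a large body of criteria is available. Khasminskii \cite{Kha60,Kha12} developed the method of Lyapunov functions and the comparison with scalar radial diffusions. Bhattacharya \cite{Bha78} gave integral tests for recurrence and for transience of elliptic diffusions, and Ichihara \cite{Ich78} obtained tests for symmetric diffusions from the Dirichlet principle. For Brownian motion on a Riemannian manifold this is the type problem, surveyed in \cite{Gri99}. The explicit tests leave a gap between their sufficient and their necessary conditions, while the exact criteria involve an unknown function or a capacity. One would like to know whether the gap can be closed at least for polynomial coefficients in low dimension.

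For $G=0$ the algorithmic question is a problem of Arnold \cite{Arn76}, who had shown that no algebraic stability criterion exists \cite{Arn70}. He expected undecidability, perhaps already in dimension three, see the quotation in \cite{Kor26}. Korda \cite{Kor26} has recently proved that Lyapunov stability of polynomial vector fields is undecidable. The smallest dimension that he reaches is five, and he leaves dimensions three and four open. Shevchenko, Liu and Liu \cite{SLL26} proved the undecidability of asymptotic stability for cubic fields in large dimension. These theorems apply to \eqref{sde} by taking $G=0$, and to our knowledge they are the strongest results so far for this equation. They do not cover non--degenerate noise. On the probabilistic side, Gamarnik \cite{Gam02} showed that stability is undecidable for constrained random walks on lattices, where the integers are part of the state space.

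Here we settle the stochastic problem in dimension three, with non--degenerate noise. For every recursively enumerable set $E\subset\NN$ we construct equations \eqref{sde} in $\RR^3$ that depend polynomially on a parameter $a\in\NN$, with $GG^T$ positive definite outside the origin. If $a\notin E$, the trivial solution is globally asymptotically stable. If $a\in E$, every other solution visits every open set infinitely often. Stability is therefore undecidable for one fixed degree (Theorem \ref{t3}). The same construction gives the undecidability of recurrence, positive recurrence and explosion for elliptic polynomial diffusions on $\RR^3$ (Theorem \ref{t1}), and of the type problem for complete rational metrics on $\RR^3$ (Theorem \ref{t2}). The noise is essential in our argument, and we make no claim about the deterministic problem in dimension three.

We do not simulate a machine. Our diffusion runs quickly back and forth along spirals that lie almost on concentric spheres. Each passage changes the radius slightly, by an amount that oscillates with the number of turns. The averaged radial motion is then governed by a prescribed trigonometric expression, although all coefficients are rational. We choose this expression so that it has very narrow bottlenecks exactly when a Diophantine equation is solvable. Coding integers by sines of one real variable is an idea of Richardson \cite{Ric68}, refined by Laczkovich \cite{Lac03}. Their expressions contain nested sines, which our spirals do not produce, so we give a coding without nesting. The averaging step uses correctors as in homogenization \cite{BLP78}, in the form of the perturbed Lyapunov functions of Blankenship and Papanicolaou \cite{BP78}.

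Section \ref{s2} treats the scalar equation. Section \ref{s3} collects facts on diffusions, an estimate for elliptic equations on spheres, and the arithmetic lemma. In Section \ref{s4} we define the diffusion operator and estimate its radial conductance, and in Section \ref{s5} we construct Lyapunov functions. The undecidability theorems are deduced in Section \ref{s6}.

\section{Decidability for scalar equations}\label{s2}

Consider \eqref{sde} with $n=m=1$, $F(0)=G(0)=0$ and $G\not\equiv0$. Choose $\delta>0$ such that $G$ has no zero in $(0,\delta]$, and let
\[
\psi'(x)=\exp\bigg(\int_x^\delta\frac{2F(y)}{G(y)^2}\,dy\bigg)
\]
be the scale density. A solution starting at $u_0\in(0,\delta)$ reaches $\delta$ with probability $\int_0^{u_0}\psi'\big/\int_0^\delta\psi'$ if the denominator is finite, and with probability one otherwise. Thus stability from the right is equivalent to the integrability of $\psi'$ at zero. This holds if $F\equiv0$. Otherwise let $cx^j$ be the leading term of the Laurent expansion of $2F/G^2$ at zero. Then $\psi'$ is integrable exactly in the cases
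\[
j\ge0,\qquad\qquad j=-1\ \text{ and }\ c<1,\qquad\qquad j\le-2\ \text{ and }\ c<0 .
\]
The substitution $u\mapsto-u$ takes care of the left side. Since $j$ and $c\in\QQ$ can be computed, stability in probability is decidable.

For an operator $\psi\mapsto(w\psi')'$ on a half line, the same test says that the diffusion returns from infinity if and only if
\begin{equation}\label{scalar}
\int^\infty\frac{dR}{w(R)}=\infty .
\end{equation}
For rational $w$ this is a comparison of degrees. For oscillating $w$, however, \eqref{scalar} can be caused by a sequence of short intervals on which $w$ is very small. We will show that such weights arise as averages of rational operators in $\RR^3$.

\section{Preliminaries}\label{s3}

Let $L$ be a second order operator on $\RR^3$ with smooth coefficients, positive definite principal part and $L1=0$. It generates a diffusion $X$ up to an explosion time $\tau\le\infty$. We use the following classical facts, see \cite{Bha78} and \cite[Chapters 1, 2, 4 and 6]{Pin95}.
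\begin{itemize}
\item[(D1)] Either $X$ is \emph{recurrent} for all starting points, that is, almost surely $\tau=\infty$ and $X$ visits every non--empty open set at arbitrarily large times, or it is \emph{transient} for all starting points, that is, $|X(t)|\to\infty$ almost surely as $t\uparrow\tau$. A given point other than $X(0)$ is almost surely never hit.
\item[(D2)] If there is a smooth function $U$ with $LU\le0$ outside a compact set and $U(x)\to\infty$ as $|x|\to\infty$, then $X$ is recurrent.
\item[(D3)] Multiplication of $L$ by a smooth positive function only changes the time parametrization of $X$.
\item[(D4)] If $X$ is recurrent and $L$ is symmetric with respect to a finite measure with smooth positive density, then the normalized measure is the unique invariant distribution of $X$.
\end{itemize}

\medskip

For $x\in\RR^3$ we write
\[
\rho=|x|,\qquad R=1+|x|^2,
\]
and we identify $\{R\ge16\}$ with $S^2\times[16,\infty)$. Let $\sigma$ be the uniform probability measure on $S^2$, and let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields, so that $\Omega_3=x_1\partial_2-x_2\partial_1$. Vector fields are identified with first order operators, and $Y^*f=-\dv(fY)$. Since $dx=2\pi\rho\,d\sigma\,dR$, the divergence theorem gives
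\begin{equation}\label{mean}
\int_{S^2}Y^*f\,d\sigma=-\frac1\rho\,\frac{d}{dR}\bigg(\rho\int_{S^2}f\,(YR)\,d\sigma\bigg).
\end{equation}
We call $T$ \emph{tangential} if $TR=0$. In that case $T$ and $T^*$ commute with multiplication by functions of $R$, and they are adjoint to each other in $L^2(\sigma)$ on every sphere.

Our functions will depend on two parameters $a,N\in\NN$. \emph{Multiplicative constants, including those in $O(\cdot)$, may depend on $a$ and $N$.} A smooth function on $\{R\ge16\}$ is called \emph{tempered} if the function and each of its iterated derivatives along $\partial_R,\Omega_1,\Omega_2,\Omega_3$ is $O(R^n)$, with an exponent $n$ that may depend on the derivative but \emph{not on $a$ or $N$}. Tempered functions form an algebra, which is closed under these derivatives, under $\partial_1,\partial_2,\partial_3$, and under taking spherical means.

\begin{lemma}\label{l1}
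Let $T_j$ be finitely many tangential fields with tempered coefficients. Assume that $\sum_j(T_jv)^2\ge R^{-n}\sum_i(\Omega_iv)^2$ for all $v$, where $n$ is independent of $a$ and $N$, and put $L_0=\sum_jT_j^*T_j$. If $f$ is tempered and has mean zero on every sphere, then $L_0v=f$ has a tempered solution.
\end{lemma}

\begin{proof}
On each sphere $L_0$ is a symmetric elliptic operator whose kernel consists of the constants, and it depends smoothly on $R$. Hence there is a unique solution $v$ with zero spherical means, and $v$ is smooth in all variables.

Let $\|\cdot\|_k$ be the Sobolev norm on $S^2$ defined by the words $\Omega^\alpha$ of length at most $k$ in the rotation fields. Each $T_j$ is a combination of the $\Omega_i$ with tempered coefficients. So for a word of length $k$, the commutator $[L_0,\Omega^\alpha]$ is an operator of order at most $k+1$ with tempered coefficients, and
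\[
R^{-n}\sum_i\|\Omega_i\Omega^\alpha v\|_0^2\le\langle L_0\Omega^\alpha v,\Omega^\alpha v\rangle
\le\|f\|_k\|v\|_k+CR^{n'}\|v\|_{k+1}\|v\|_k .
\]
For $k=0$ the last term is absent, and the Poincar\'e inequality gives $\|v\|_1\le CR^n\|f\|_0$. Induction on $k$ yields
\begin{equation}\label{sob}
\|v\|_{k+1}\le CR^{n_k}\|f\|_k,
\end{equation}
with $n_k$ independent of $a$ and $N$. The derivative $\partial_R^lv$ has mean zero and satisfies
\[
L_0\,\partial_R^lv=\partial_R^lf-\sum_{i=1}^l\binom li(\partial_R^iL_0)\,\partial_R^{l-i}v .
\]
By \eqref{sob} and induction on $l$, all its Sobolev norms grow at most polynomially, with exponents independent of $a$ and $N$. The Sobolev embedding finishes the proof.
\end{proof}

From now on we fix a recursively enumerable set $E\subset\NN$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}, there is a polynomial $P$ with integer coefficients such that
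\begin{equation}\label{dprm}
a\in E\quad\Longleftrightarrow\quad P(a,z_1,\dots,z_k)=0\ \text{ for some }(z_1,\dots,z_k)\in\ZZ^k .
\end{equation}
Let $d\ge1$ bound the degree of $P$ in the unknowns, and let
\[
\tilde P(a,z_0,\dots,z_k)=z_0^d\,P(a,z_1/z_0,\dots,z_k/z_0)
\]
be its homogenization. For $0\le j\le k+1$ put $t_j=R^{2^j}$ and $\xi_j=t_j\sin(2\pi t_j)$, and define
\begin{align}\label{V}
\begin{split}
V(R)=\tilde P(a,\xi_0,\dots,\xi_k)^2&+\big((\xi_0-3)^2+\xi_{k+1}^2-1\big)^2\\
&+\frac1R\bigg(\sum_{j=0}^{k+1}t_j^2\sin^2(\pi t_j)\bigg)^d .
\end{split}
\end{align}
Clearly $V\ge0$, and $V'=O(R^\ell)$ for some $\ell\in\NN$ that does not depend on $a$.

\begin{lemma}\label{l2}
If $a\notin E$, then $V(R)>1/4$ for all sufficiently large $R$. If $a\in E$, then for all large $n\in\NN$ there are points $R_n=n+O(1/n)$ such that $V=O(1/n)$ on $[R_n,R_n+n^{-\ell-1}]$.
\end{lemma}

\begin{proof}
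Suppose first that, for some $R$ and some $K\in[1,\sqrt R]$,
\begin{equation}\label{near}
t_j=n_j+\eps_j,\qquad n_j\in\ZZ,\qquad t_j|\eps_j|\le K,\qquad 0\le j\le k+1 .
\end{equation}
Then $|\eps_j|\le K/R$ and $\xi_j=t_j\sin(2\pi\eps_j)=2\pi t_j\eps_j+O(K/R)$. Because $t_{j+1}=t_j^2$, the integers $z_j=n_{j+1}-n_j^2$, $0\le j\le k$, satisfy
\[
z_j=2t_j\eps_j-\eps_j^2-\eps_{j+1}.
\]
Both $\xi_j$ and $z_j$ are therefore $O(K)$, and
\begin{equation}\label{digits}
\xi_j=\pi z_j+O(K/R),\qquad
\tilde P(a,\xi_0,\dots,\xi_k)=\pi^d\tilde P(a,z_0,\dots,z_k)+O(K^d/R).
\end{equation}

Assume that $V(R)\le1/4$ for a large $R$, and let $n_j$ be an integer nearest to $t_j$. The last term of \eqref{V} and the inequality $|\sin(\pi\eps_j)|\ge2|\eps_j|$ give \eqref{near} with $K=R^{1/(2d)}$. The errors in \eqref{digits} are then $O(R^{-1/2})$. The second term of \eqref{V} gives $|\xi_0-3|<1.23$, which forces $z_0=1$. The first term now gives
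\[
\pi^d|P(a,z_1,\dots,z_k)|\le\tfrac12+O(R^{-1/2})<1 .
\]
As $P(a,z_1,\dots,z_k)$ is an integer, it vanishes, and $a\in E$. This proves the first claim.

Conversely, let $P(a,z_1,\dots,z_k)=0$ with integers $z_j$, and put $z_0=1$. For large $n$ define $n_0=n$ and $n_{j+1}=n_j^2+z_j$ for $0\le j\le k$. Let $c>0$ satisfy $(2\pi c)^2=1-(\pi-3)^2$, and define $R=R_n$ by $t_{k+1}=n_{k+1}+c/n_{k+1}$. The numbers $\eps_j=t_j-n_j$ obey
\[
\eps_j=\frac{t_j^2-n_j^2}{t_j+n_j}=\frac{z_j+\eps_{j+1}}{t_j+n_j},\qquad 0\le j\le k .
\]
By downward induction, \eqref{near} holds with $K$ independent of $n$. In particular $R_n=n+O(1/n)$. We have $\xi_0=\pi+O(1/n)$ and $\xi_{k+1}=2\pi c+O(1/n)$, and the sum in \eqref{V} is bounded. Together with \eqref{digits} this shows $V(R_n)=O(1/n)$. The bound on $V'$ extends the estimate to the stated interval.
\end{proof}

Put $p=\ell+2$. Writing the sines in \eqref{V} by means of exponentials, we obtain
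\begin{equation}\label{Lambda}
\Lambda(R):=R\,V(R)^p=\sum_{j=1}^Jc_j\,e^{2\pi iq_j},\qquad q_j\in\ZZ[R],\quad c_j\in\QQ(i)[a,R,R^{-1}].
\end{equation}
Neither $J$ nor the $q_j$ depend on $a$. We fix an integer $\nu\ge1$, also independent of $a$, such that all $c_j$ and $q_j$ are $O(R^\nu)$.

\section{Rational operators with an oscillating radial conductance}\label{s4}

On $\RR^3$ we use the functions
\[
s=\frac{x_3^2}{R},\qquad\beta=1-\frac1R,\qquad\mu=\frac{2x_3^2(x_1^2+x_2^2)}{R^2}=2s(\beta-s),
\]
and the angle $\theta=\arg(x_1+ix_2)$. Note that $0\le s<1$. Set
\[
M=2\nu+p,\qquad\eta=R^{-M},\qquad\kappa(y)=\frac{\eta}{y^2+\eta^2},
\]
so that $\eta R^{2\nu}=R^{-p}$. We choose rational numbers
\[
\tfrac38<s_1<r_1<s_2<r_2<\dots<s_J<r_J<\tfrac58
\]
and define, with $q_0=0$,
\begin{gather*}
\phi(s)=\sum_{j=1}^J(q_j-q_{j-1})\,\kappa(s-s_j),\qquad
\gamma(s)=\sum_{j=1}^Jc_j\,\kappa(s-r_j),\\
h(s)=\kappa(s-\tfrac14)+\kappa(s-\tfrac34),\qquad
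b=\frac{2x_3^2}{R^2}\re\big(\gamma(s)(x_1+ix_2)^2\big)=\mu\re\big(\gamma(s)e^{2i\theta}\big).
\end{gather*}
The dependence of these functions on $R$ is not displayed. Consider the vector fields
\begin{align*}
T_1&=\frac{x_3}{R}\big(|x|^2\partial_3-x_3\,x\cdot\nabla\big)+\mu\,\phi(s)\,\Omega_3, & S_1&=\frac{b}{2R}\,x\cdot\nabla,\\
T_2&=h(s)\,\Omega_3, & S_2&=0,\\
T_{2+i}&=\eta^2\,\Omega_i, & S_{2+i}&=0,\\
T_{5+i}&=0, & S_{5+i}&=\eta^2\,\partial_i,
\end{align*}
where $i=1,2,3$. All $T_j$ are tangential. A direct computation gives
\begin{equation}\label{T1}
T_1s=\mu,\qquad T_1\theta=\mu\,\phi(s),\qquad S_1R=\beta b .
\end{equation}
For an integer $N$, to be chosen in Section \ref{s5}, we put
\begin{equation}\label{L}
Y_j=R^NT_j+S_j,\qquad A=\sum_{j=1}^8Y_jY_j^T,\qquad L=\dv(A\nabla\,\cdot\,)=-\sum_{j=1}^8Y_j^*Y_j .
\end{equation}
The matrix $A$ is positive definite everywhere, because of $Y_6,Y_7,Y_8$. For $r\in\QQ$ we have
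\[
\kappa(s-r)=\frac{R^M}{R^{2M-2}(x_3^2-rR)^2+1}.
\]
Hence there is a polynomial $Q\in\QQ[x]$ with $Q\ge1$ such that the components of $QT_j$, $QS_j$ and $QY_j$ belong to $\QQ[a,x]$. In particular $T_j$ and $S_j$ have tempered coefficients.

The idea behind these definitions is the following. An orbit of $Y_1$ that crosses the circle $s=s_j$ is rotated by about $\pi(q_j-q_{j-1})$. When it crosses $s=r_j$, it receives a small radial kick that depends on its angle. If the orbit starts with the angle $\theta_0$, the kicks add up to about $\pi R^{-N}\re(\Lambda e^{2i\theta_0})$. The field $Y_2$ randomizes the angle at both ends of the passage, so that repeated passages produce a radial diffusivity proportional to $\Lambda^2$.

To make this precise we introduce, for $R\ge16$, the \emph{radial conductance}
\begin{align}\label{D}
\begin{split}
D(R)&=\inf_{\chi\in C^\infty(S^2)}\int_{S^2}\sum_{j=1}^8(T_j\chi+S_jR)^2\,d\sigma\\
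&=\inf_{\chi}\int_{S^2}\Big((T_1\chi+\beta b)^2+h^2(\Omega_3\chi)^2+\eta^4\sum_i(\Omega_i\chi)^2\Big)d\sigma+4\eta^4\rho^2 .
\end{split}
\end{align}
It does not depend on $N$.

\begin{lemma}\label{l3}
There is a constant $C$ such that, for $R\ge16$,
\[
\sqrt D\le C\big(\Lambda+R^{-p}\big),\qquad\Lambda\le C\big(\sqrt D+R^{-p}\big).
\]
\end{lemma}

\begin{proof}
We work on one sphere, with estimates that are uniform in $R$. Define
\[
\Phi(s)=\int_{1/4}^s\phi(y)\,dy,\qquad\Gamma(s)=\int_{1/4}^s\gamma(y)\,e^{2i\Phi(y)}\,dy .
\]
The kernel $\kappa$ is bounded by $1/\eta$ and has integral $\pi$ over $\RR$. Outside a fixed neighborhood of zero, both its supremum and its integral are $O(\eta)$. Hence $\Phi=\pi q_j+O(\eta R^\nu)$ on a fixed neighborhood of $r_j$, and for $s\in[\frac23,1]$
\[
\int_{1/4}^s\kappa(y-r_j)\,e^{2i\Phi(y)}\,dy=\pi e^{2\pi iq_j}+O(\eta R^\nu).
\]
In view of \eqref{Lambda} this gives
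\begin{equation}\label{Gamma}
\Gamma=O(R^{-p})\ \text{ on }[0,\tfrac13],\qquad\Gamma=\pi\Lambda+O(R^{-p})\ \text{ on }[\tfrac23,1].
\end{equation}
On all of $[0,1]$ we have $\Gamma=O(R^\nu)$ and $\phi,\gamma=O(R^\nu/\eta)$. Moreover $\gamma=O(\eta R^\nu)$ outside $[\frac13,\frac23]$, and $h=O(\eta)$ on $[\frac3{10},\frac7{10}]$.

Since $\beta\ge15/16$, the set $\{\frac18\le s\le\frac78\}$ consists of two annuli that stay away from the poles and the equator. On each of them $(s,\theta)$ are coordinates, and by \eqref{T1}
\[
T_1=\mu\,(\partial_s+\phi\,\partial_\theta),\qquad\Omega_3=\partial_\theta .
\]
On these annuli $\Omega_is$ and $\Omega_i\theta$ are bounded, while $\mu$ and the density of $\sigma$ with respect to $ds\,d\theta$ lie between two positive constants.

We begin with the upper bound for $D$. As $T_1(\theta-\Phi(s))=0$, the function
\[
\chi_0=-\beta\re\big(\Gamma(s)\,e^{2i(\theta-\Phi(s))}\big)
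\]
satisfies $T_1\chi_0=-\beta b$ on both annuli. Take a fixed smooth cut--off function $\zeta$ with support in $[\frac3{10},\frac7{10}]$ and $\zeta=1$ on $[\frac13,\frac23]$, and let $\chi=\zeta(s)\chi_0$, extended by zero. The estimates above give, on the whole sphere,
\begin{gather*}
T_1\chi+\beta b=\mu\,\zeta'\chi_0+(1-\zeta)\beta b=O(\Lambda+R^{-p}),\\
h\,\Omega_3\chi=O(\eta R^\nu),\qquad\eta^2\,\Omega_i\chi=O(\eta R^{2\nu}).
\end{gather*}
Since also $\eta^2\rho\le R^{-p}$, inserting $\chi$ in \eqref{D} proves the first inequality.

For the second one, let $\chi\in C^\infty(S^2)$ be arbitrary, and let $\mathcal E$ be the value at $\chi$ of the functional minimized in \eqref{D}. On the annulus with $x_3>0$ put
\[
f(s)=\int_0^{2\pi}\chi(s,\theta)\,e^{-2i(\theta-\Phi(s))}\,d\theta .
\]
An integration by parts in $\theta$ shows that
\[
\frac{d}{ds}\big(f+\pi\beta\Gamma\big)=\frac1\mu\int_0^{2\pi}(T_1\chi+\beta b)\,e^{-2i(\theta-\Phi(s))}\,d\theta .
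\]
By the Cauchy--Schwarz inequality, any two values of $f+\pi\beta\Gamma$ on $[\frac18,\frac78]$ differ by at most $C\sqrt{\mathcal E}$. Furthermore $|f(s)|^2\le C\int_0^{2\pi}(\partial_\theta\chi)^2d\theta$, and so
\[
\int_{1/8}^{7/8}h^2|f|^2\,ds\le C\mathcal E .
\]
We have $h\ge1/(2\eta)$ on the intervals $|s-\frac14|\le\eta$ and $|s-\frac34|\le\eta$, and $\eta\le1/16$. Hence there are points $s'\in[\frac18,\frac13]$ and $s''\in[\frac23,\frac78]$ at which $|f|\le C\sqrt{\mathcal E}$. It follows that $|\Gamma(s'')-\Gamma(s')|\le C\sqrt{\mathcal E}$, and \eqref{Gamma} yields $\Lambda\le C(\sqrt{\mathcal E}+R^{-p})$. Taking the infimum over $\chi$ completes the proof.
\end{proof}

We can now evaluate the analogue of \eqref{scalar}.

\begin{lemma}\label{l4}
The integral $\displaystyle\int_{16}^\infty\frac{dR}{\rho D}$ is infinite if and only if $a\in E$.
\end{lemma}

\begin{proof}
If $a\notin E$, then $\Lambda\ge4^{-p}R$ for large $R$ by Lemma \ref{l2}. Lemma \ref{l3} gives $D\ge cR^2$ for large $R$, with $c>0$. Since $D\ge4\eta^4\rho^2$ everywhere, the integral converges.

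If $a\in E$, the same lemmas give $\Lambda=O(n^{1-p})$ and $\rho D=O(n^{5/2-2p})$ on $[R_n,R_n+n^{-\ell-1}]$. This interval contributes at least $cn^{2p-\ell-7/2}=cn^{\ell+1/2}$ to the integral, for every large $n$.
\end{proof}

\section{Lyapunov functions}\label{s5}

If $N$ is large, the motion along the spheres is so fast that the integral of Lemma \ref{l4} determines the behavior of $L$. Since we want a fixed degree, one value of $N$ has to work for all $a$. This is the reason for the convention on exponents in Section \ref{s3}.

\begin{lemma}\label{l5}
There is an integer $N\ge4M$ with the following property. For every $a\in\NN$ there are a number $\bar R\ge16$ and a smooth positive function $U$ on $\{R\ge\bar R\}$ such that $LU\le-R^{-3}$ and
\[
\lim_{|x|\to\infty}U(x)=\begin{cases}\infty&\text{if }a\in E,\\0&\text{if }a\notin E.\end{cases}
\]
\end{lemma}

\begin{proof}
For the moment $N$ is arbitrary. Thanks to $T_3,T_4,T_5$, Lemma \ref{l1} applies to $L_0=\sum_jT_j^*T_j$. Let $\chi$ be a tempered solution of $L_0\chi=-\sum_jT_j^*(S_jR)$; the right hand side has zero spherical means by \eqref{mean}. This is the Euler--Lagrange equation of the convex problem \eqref{D}, so $\chi$ is a minimizer on every sphere. The tempered functions $Z_j=T_j\chi+S_jR$ satisfy
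\begin{equation}\label{cell}
\sum_jT_j^*Z_j=0,\qquad D=\sum_j\int_{S^2}Z_j^2\,d\sigma=\sum_j\int_{S^2}Z_j\,(S_jR)\,d\sigma .
\end{equation}
In particular $D$ is tempered. So is $1/D$, because $D\ge4\eta^4\rho^2$.

By Lemma \ref{l4} we can define
\[
\psi(R)=\int_{16}^R\frac{1+y^{-1}}{(\rho D)(y)}\,dy\quad\text{if }a\in E,\qquad
\psi(R)=\int_R^\infty\frac{1-y^{-1}}{(\rho D)(y)}\,dy\quad\text{if }a\notin E .
\]
This function tends to infinity in the first case and to zero in the second. In both cases it is tempered, and
\begin{equation}\label{psi}
(\rho D\psi')'=-R^{-2}.
\end{equation}
We look for $U$ in the form
\[
U=\psi+R^{-N}v+R^{-2N}w,\qquad v=\psi'\chi,
\]
with a tempered function $w$ still to be chosen. Put
\begin{align*}
v_j&=R^NS_j(R^{-N}v)=S_jv-NR^{-1}(S_jR)\,v,\\
w_j&=R^{2N}S_j(R^{-2N}w)=S_jw-2NR^{-1}(S_jR)\,w .
\end{align*}
These functions are tempered, since $N$ enters the right hand sides only as a factor. As $T_j$ is tangential,
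\[
Y_jU=\psi'Z_j+R^{-N}(T_jw+v_j)+R^{-2N}w_j .
\]
We apply $Y_j^*=R^NT_j^*+S_j^*$ and sum over $j$. The leading term $R^N\psi'\sum_jT_j^*Z_j$ vanishes by \eqref{cell}, and there remains
\begin{equation}\label{expand}
-LU=L_0w+f+\sum_j\Big(R^{-N}T_j^*w_j+S_j^*\big(R^{-N}(T_jw+v_j)+R^{-2N}w_j\big)\Big),
\end{equation}
where
\[
f=\sum_j\big(T_j^*v_j+S_j^*(\psi'Z_j)\big).
\]
The function $f$ is tempered and does not involve $w$. By \eqref{mean}, \eqref{cell} and \eqref{psi}, its spherical mean is
\[
\bar f=-\rho^{-1}(\rho D\psi')'=\rho^{-1}R^{-2}\ge R^{-5/2}.
\]
Using Lemma \ref{l1} again, we choose a tempered $w$ with $L_0w=\bar f-f$. By \eqref{expand} there is then an integer $n\ge0$, \emph{independent of $a$ and $N$}, such that
\[
-LU=\bar f+O(R^{n-N}),\qquad U=\psi+O(R^{n-N}).
\]
We enlarge $n$ so that also $\rho D=O(R^n)$. Integration over an interval of length one next to $R$ shows that $\psi(R)\ge cR^{-n}$ for $R\ge17$, with $c>0$.

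Now fix $N=\max\{2n+3,4M\}$. For each $a$ we obtain $U/\psi\to1$ as $|x|\to\infty$, and $LU\le-R^{-3}$ for all large $R$. This proves the lemma.
\end{proof}

We keep this value of $N$, and denote by $X$ the diffusion generated by $L$.

\begin{lemma}\label{l6}
If $a\in E$, then $X$ is recurrent. If $a\notin E$, then $X$ is transient, and for every compact set $B\subset\RR^3$
\begin{equation}\label{hit}
\lim_{|x|\to\infty}\PP_x(X\text{ hits }B)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l5} and (D2). Let $a\notin E$, and choose $r\ge\bar R$ with $B\subset\{R\le r\}$. Until $X$ reaches $\{R\le r\}$, the process $U(X)$ is a positive local supermartingale. We stop it on leaving large balls and let their radius tend to infinity. For $R(x)>r$ this gives
\[
\PP_x(X\text{ hits }B)\le\frac{U(x)}{\min_{\{R=r\}}U}.
\]
This proves \eqref{hit}, and transience follows from (D1).
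\end{proof}

\section{Undecidability of recurrence and stability}\label{s6}

It remains to pass from $L$ to the objects described in the introduction. In each of the following theorems, the assertion of undecidability follows from the preceding statements by choosing a set $E$ that is recursively enumerable but not recursive.

\begin{theorem}\label{t1}
For every recursively enumerable set $E\subset\NN$ there are $F\in\QQ[a,u]^3$ and $G\in\QQ[a,u]^{3\times8}$ such that, for all $a\in\NN$, the matrix $GG^T$ is positive definite on $\RR^3$ and the following holds.
\begin{itemize}
\item[(i)] If $a\in E$, the solutions of \eqref{sde} are global and recurrent, and there is a unique invariant probability measure.
\item[(ii)] If $a\notin E$, every solution of \eqref{sde} explodes in finite time almost surely.
\end{itemize}
Consequently, recurrence, positive recurrence and explosion are undecidable for elliptic polynomial equations in $\RR^3$ of some fixed degree.
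\end{theorem}

\begin{proof}
Take $F=\frac12R^4Q^4\dv A$ and $G=R^2Q^2(Y_1,\dots,Y_8)$. These are polynomials, and the generator of \eqref{sde} is $\frac12R^4Q^4L$. It is symmetric with respect to the finite measure $R^{-4}Q^{-4}dx$. So (i) follows from Lemma \ref{l6}, (D3) and (D4).

If $a\notin E$, the solution is transient by Lemma \ref{l6} and (D3). Moreover $\frac12R^4Q^4LU\le-1$ on $\{R\ge\bar R\}$. By Dynkin's formula, a solution starting at a point $x$ of this set explodes or reaches $\{R\le\bar R\}$ after a time whose mean is at most $U(x)$. A transient path that does not explode stays in $\{R>\bar R\}$ from some integer time on. By the Markov property this event has probability zero, which proves (ii).
\end{proof}

A Riemannian manifold is called \emph{parabolic} if its Brownian motion is recurrent. This is equivalent to the absence of a positive Green function, see \cite[Theorem 5.1]{Gri99}.

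\begin{theorem}\label{t2}
For every recursively enumerable set $E\subset\NN$ there are complete real analytic Riemannian metrics $g_a$, $a\in\NN$, on $\RR^3$, given by one matrix with entries in $\QQ(x)[a]$, such that $(\RR^3,g_a)$ is parabolic if and only if $a\in E$. Consequently, the type problem is undecidable for complete rational metrics on $\RR^3$ of some fixed degree.
\end{theorem}

\begin{proof}
Let $g_a=(\det A)A^{-1}$ be the adjugate of $A$. Then $\sqrt{\det g_a}=\det A$, so the Laplace--Beltrami operator is $(\det A)^{-1}L$. By Lemma \ref{l6} and (D3), the metric is parabolic exactly when $a\in E$.

To check completeness, observe that
\[
A\ge\eta^4\big({\rm id}+R^{2N}(\rho^2\,{\rm id}-xx^T)\big).
\]
The smallest eigenvalue of $g_a$ is the product of the two smallest eigenvalues of $A$. Since $N\ge4M$, it is at least $\eta^8(1+R^{2N}\rho^2)\ge R^{-8M}+\rho^2$. Hence $g_a$ dominates a positive constant multiple of the Euclidean metric.
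\end{proof}

We turn to stability, and move infinity to the origin by the inversion $\iota(x)=x/|x|^2$. Let $u_0\ne0$ and $X(0)=\iota(u_0)$. By (D1), $X$ never hits zero. The process $\iota(X)$ is therefore a diffusion in $\RR^3\setminus\{0\}$, with generator
\[
\tilde Lf=\sum_{j=1}^8\tilde Y_j^T(\nabla^2f)\,\tilde Y_j+\tilde Y_0\cdot\nabla f,
\qquad\tilde Y_j=(Y_j\iota)\circ\iota,\quad\tilde Y_0=(L\iota)\circ\iota ,
\]
where the operators act on $\iota$ componentwise. The components of $\tilde Y_0,\dots,\tilde Y_8$ are rational in $u$ and polynomial in $a$. They have a common denominator $\tilde Q\in\QQ[u]$ that is positive for $u\ne0$, namely a product of powers of $|u|^2$ and of the polynomial $|u|^{2\deg Q}Q(\iota(u))$. Define
\begin{equation}\label{FG}
F=\tfrac12|u|^4\tilde Q^2\,\tilde Y_0,\qquad G=|u|^2\tilde Q\,(\tilde Y_1,\dots,\tilde Y_8).
\end{equation}
The entries of $F$ and $G$ lie in $\QQ[a,u]$ and vanish at $u=0$. The matrix $GG^T$ is positive definite for $u\ne0$, and there the generator of \eqref{sde} is $\frac12|u|^4\tilde Q^2\tilde L$.

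After the corresponding time change, $\iota(X)$ is thus a solution of \eqref{sde} on a random interval $[0,\tilde\tau)$, which is the image of $[0,\tau)$. We claim that $\tilde\tau=\infty$ almost surely. The coefficients \eqref{FG} are locally Lipschitz and vanish at zero, so a solution starting at $u_0\ne0$ does not reach zero in finite time, see \cite[Chapter 5]{Kha12}. On $\{\tilde\tau<\infty\}$ the solution must therefore converge to a non--zero point or tend to infinity as $t\uparrow\tilde\tau$. Both are excluded by (D1): if $X$ is transient, then $\iota(X)$ tends to zero, and if $X$ is recurrent, then $\iota(X)$ returns to every open set. This proves the claim.

By uniqueness in law, the solution of \eqref{sde} is global and, up to its time parametrization, has the law of the whole path $\iota(X)$. In particular
\[
\PP\Big(\sup_{t\ge0}|u(t)|>\eps\Big)\le\PP_{\iota(u_0)}\big(X\text{ hits }\{|x|\le1/\eps\}\big).
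\]
If $a\notin E$, the right hand side tends to zero as $u_0\to0$ by \eqref{hit}, and $u(t)\to0$ almost surely by transience. If $a\in E$, the recurrence of $X$ carries over to $u$. This establishes our main result.

\begin{theorem}\label{t3}
For every recursively enumerable set $E\subset\NN$ there are $F\in\QQ[a,u]^3$ and $G\in\QQ[a,u]^{3\times8}$, vanishing at $u=0$, with the following properties for all $a\in\NN$. The matrix $GG^T$ is positive definite on $\RR^3\setminus\{0\}$, all solutions of \eqref{sde} are global, and:
\begin{itemize}
\item[(i)] If $a\notin E$, the trivial solution is stable in probability, and every solution converges to zero almost surely.
\item[(ii)] If $a\in E$, every solution with $u_0\ne0$ almost surely visits every non--empty open subset of $\RR^3$ at arbitrarily large times.
\end{itemize}
Consequently, stability in probability, almost sure attractivity, and local and global asymptotic stability are undecidable for polynomial It\^o equations in $\RR^3$ of some fixed degree, even if the noise is non--degenerate outside the equilibrium.
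\end{theorem}

\begin{remark}
For a non--recursive $E$, the set of stable parameters is not recursively enumerable. Hence every sufficient stability condition that can be verified by a finite search fails for some globally asymptotically stable equation of this family. This applies, for instance, to the search for a polynomial or semialgebraic Lyapunov function.
\end{remark}

\begin{remark}
By appending equations $dv=-v\,dt$, the undecidability of stability extends to every dimension $n\ge3$. We have not tried to make the degree small. The question remains open for stochastic equations in the plane.
\end{remark}

\end{document}
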